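# A direct proof of the Crytser–Nagy simplicity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crytser and Nagy proved that a minimal Hausdorff étale groupoid has simple reduced C\*-algebra if the interior of its isotropy has a C\*-simple fibre at a unit of continuous reduction. We prove this in one page, using one compression and continuous functional calculus. The proof needs no countability assumption. In a separate section we show that continuous reduction cannot be omitted, which answers a question of Boldrini.

## 1. The theorem

Let $G$ be a locally compact Hausdorff étale groupoid with unit space $X$, and put $G_x=s^{-1}(x)$. The algebra $A=C_r^*(G)$ is the completion of $C_c(G)$ in the norm $\sup_x\|\rho_x(f)\|$, where $\rho_x$ is left convolution on $\ell^2(G_x)$. Ideals are closed and two-sided.

The groupoid is *minimal* if every orbit is dense, or equivalently if $\varnothing$ and $X$ are the only closed invariant sets of units. A discrete group is *C\*-simple* if its reduced C\*-algebra is simple.

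Let $H$ be the interior of $\operatorname{Iso}(G)=\{g:r(g)=s(g)\}$. It is an open subgroupoid containing $X$, and each $H_x=H\cap G_x$ is a group. Let $B$ be the closure of $C_c(H)$ in $A$.

The space $\ell^2(G_x)$ splits into the $C_c(H)$-invariant subspaces $\ell^2(H_{r(g)}g)$, on which $b\in C_c(H)$ acts as convolution by $b|_{H_{r(g)}}$. Hence restriction to $H_x$ extends to a surjective $*$-homomorphism $\lambda_x\colon B\to C_r^*(H_x)$, and
$$\|b\|=\sup_{x\in X}\|\lambda_x(b)\|\qquad(b\in B).\tag{1}$$
In other words, $B=C_r^*(H)$. Note that $\lambda_x(h)=h(x)1$ for $h\in C_0(X)$.

A unit $u$ is a *unit of continuous reduction* if $x\mapsto\|\lambda_x(b)\|$ is continuous at $u$ for every $b\in B$ [CN, Definition 4.11]. We use only the following consequence:
$$\text{if } b\in B\text{ and }\lambda_u(b)=0,\text{ then }\|\lambda_x(b)\|\to0\text{ as }x\to u.\tag{C}$$
Section 7 of [CN] uses the equivalent definition that $\ker\lambda_u$ is the ideal of $B$ generated by $\{h\in C_0(X):h(u)=0\}$. This also gives (C) at once, since the elements with $\|\lambda_x(b)\|\to0$ form an ideal containing those functions.

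**Theorem 1.** *Suppose that $H_u$ is C\*-simple for some unit $u$ of continuous reduction. Then $C_r^*(G)$ is simple if and only if $G$ is minimal.*

### Previous results

For second countable $G$, this is Theorem 7.7 of Crytser and Nagy [CN]. It is modelled on Ozawa's criterion for crossed products [O, Theorem 14]. I know of two earlier proofs.

1. **Crytser and Nagy** show that both inclusions $C_0(X)\subset B\subset A$ detect ideals. For the first, they identify the fibres of $B$ along the orbit of $u$ and apply their theory of state extensions and central inclusions [CN, Theorems 3.3, 4.1, 4.5 and Lemma 7.5]. For the second, they quote the uniqueness theorem of Brown, Nagy, Reznikoff, Sims and Williams [BNRSW, Theorem 3.1]. That theorem rests on Baire category and unique extension of states.

2. **Christensen and Neshveyev** [ChN, Corollary 4.9] prove a generalization that allows other open subgroupoids in place of $H$. Their deduction is short, but it rests on their theory of isotropy fibres of ideals. This involves exotic completions of the isotropy group algebras, completely positive maps onto them, a formula for the exotic norm, and results on detection of ideals [ChN, Sections 1, 2 and 4]. Their corollary also requires a unit $x$ at which $H_x$ is the whole isotropy group. In the second countable case Baire category supplies one.

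Kennedy, Kim, Li, Raum and Ursu [KKLRU] characterize simplicity by means of boundary theory. Building on this, Boldrini [B] treats second countable minimal $G$ with compact unit space. He shows that $A$ is simple exactly when a comeagre set of units has C\*-simple isotropy, and he leaves open whether one such unit suffices.

### What is new

The proof below moves a given ideal to the single unit $u$ and works only there. It therefore needs no comparison of fibres along an orbit, no uniqueness theorem, no extension of states, no exotic completion and no Baire category. It also removes second countability, without requiring the auxiliary unit of [ChN].

The individual tools are classical. Compressing an element to remove its non-isotropy part goes back to work on topologically free actions [E, AS]. Lemma 2 is a finite version of [BNRSW, Lemma 3.3]; compare also [BCFS, Lemma 3.1]. The idea of exploiting simplicity at one point is Ozawa's.

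The second new result is Theorem 4, which answers Boldrini's question negatively. It plays no part in the proof of Theorem 1.

## 2. The proof

We use three standard facts. See [S] for the first two.

**(a)** The subalgebra $C_0(X)$ contains an approximate unit for $A$. Restriction to $X$ extends to a faithful conditional expectation $E\colon A\to C_0(X)$.

**(b)** If $W$ is an open bisection and $g\in W$, there is $v\in C_c(W)$ with $\|v\|=v(g)=1$. The convolution formula gives $v^*C_0(X)v\subset C_0(X)$ and
$$(v^*fv)(s(g))=f(r(g))\qquad\text{for } f\in C_c(G)\text{ or }f\in C_0(X).$$

**(c)** For an element $b$ of a C\*-algebra, let $T(b)$ be the result of applying the function $t\mapsto\max(t-1,0)$ to $|b|$. Then $T(b)$ lies in the same algebra, and for every $*$-homomorphism $\pi$,
$$\pi(T(b))=0\iff\|\pi(b)\|\le1.$$

For $V\subset X$ and $O\subset G$, write $VOV$ for the set of arrows in $O$ with source and range in $V$.

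**Lemma 2.** *Let $O$ be a finite union of open bisections. Every nonempty open $U\subset X$ contains a nonempty open $V$ with $VOV\subset\operatorname{Iso}(G)$.*

*Proof.* The conclusion persists when $V$ shrinks, so we may treat the bisections one at a time. Let $O$ be a single open bisection, and put $\theta=r\circ(s|_O)^{-1}$. If $\theta$ fixes every point of $U\cap s(O)$, take $V=U$. Otherwise a point that it moves has an open neighbourhood $V\subset U\cap s(O)$ with $\theta(V)\cap V=\varnothing$, and then $VOV=\varnothing$. ∎

*Proof of Theorem 1.* Suppose that $G$ is minimal, and let $I$ be a nonzero ideal of $A$.

**Step 1: $\lambda_u(I\cap B)\ne0$.** Since $E$ is faithful, there is $a\in I$ with $\|E(a)\|>2$. Choose $f\in C_c(G)$ with $\|f-a\|<1$. Then the open set $U=\{x\in X:|f(x)|>1\}$ is nonempty. Let $O\supset\operatorname{supp}f$ be a finite union of open bisections, and take $V\subset U$ as in Lemma 2.

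The orbit of $u$ is dense, so some $g\in G_u$ has $r(g)\in V$. Choose an open bisection $W\ni g$ with $r(W)\subset V$, take $v$ as in (b), and put
$$b=v^*fv.$$

The support of $b$ is a compact subset of the open set $W^{-1}OW$. Consider an element $\alpha^{-1}\beta\gamma$ of this set, with $\alpha,\gamma\in W$ and $\beta\in O$. Then $\beta\in VOV$, so $r(\alpha)=r(\beta)=s(\beta)=r(\gamma)$, and hence $\alpha=\gamma$. Thus $W^{-1}OW$ consists of isotropy. Being open, it lies in $H$, and so $b\in B$.

Since $v^*av\in I$, we have
$$\|b+I\|\le\|f-a\|<1<|f(r(g))|=|b(u)|\le\|\lambda_u(b)\|.$$
By (c), $T(b)\in I\cap B$ and $\lambda_u(T(b))\ne0$.

**Step 2: $I\cap C_0(X)\ne0$.** By Step 1, $\lambda_u(I\cap B)$ is a nonzero ideal of the simple unital algebra $C_r^*(H_u)$. So there is $e\in I\cap B$ with $\lambda_u(e)=1$.

Apply (C) to $e-k$, where $k\in C_c(X)$ equals $1$ near $u$. This gives a neighbourhood of $u$ on which $\|\lambda_x(e)-1\|\le\frac12$. Choose $h\in C_c(X)$ supported in that neighbourhood, with $0\le h\le2$ and $h(u)=2$. By (1),
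$$\|h+I\|\le\|h-he\|=\sup_x\,h(x)\,\|1-\lambda_x(e)\|\le1.$$
By (c), $T(h)\in I\cap C_0(X)$. This function equals $1$ at $u$.

**Step 3: $I=A$.** The common zero set of $I\cap C_0(X)$ is closed, is invariant by (b), and omits $u$. By minimality it is empty. Hence $C_0(X)\subset I$, and $I=A$ by (a).

Conversely, suppose that $Z\subsetneq X$ is closed and invariant and contains a point $x$. Then $\rho_x$ is a nonzero representation that annihilates $C_0(X\setminus Z)\ne0$. So $A$ is not simple. ∎

## 3. Crossed products

The main application in [CN], its Corollary 8.7, follows in a few lines. Again no countability is needed. The argument condenses [CN, Theorems 8.5 and 8.6].

Let a discrete group $\Gamma$ act on a locally compact Hausdorff space $X$. Let $\Gamma_x^\circ$ be the group of elements that fix some neighbourhood of $x$ pointwise.

**Corollary 3.** *If some $\Gamma_u^\circ$ is C\*-simple, then $C_0(X)\rtimes_r\Gamma$ is simple if and only if the action is minimal.*

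*Proof.* The transformation groupoid has $H_x=\Gamma_x^\circ$. Since $C_r^*(\Gamma_x^\circ)$ embeds in $C_r^*(\Gamma)$, every $b\in C_c(H)$ satisfies
$$\|\lambda_x(b)\|=\Big\|\sum_{\gamma\in\Gamma} b(\gamma,x)\,\gamma\Big\|_{C_r^*(\Gamma)}.$$
The sum runs over a fixed finite set and has continuous coefficients, so its norm is continuous in $x$. By density, every unit is a unit of continuous reduction. Apply Theorem 1. ∎

## 4. Continuous reduction cannot be omitted

**Theorem 4.** *There is a second countable minimal Hausdorff étale groupoid $G$ with Cantor unit space and open isotropy such that one isotropy group is C\*-simple but $C_r^*(G)$ is not simple.*

As in the group bundles of Higson, Lafforgue and Skandalis [HLS], we let amenable groups converge to a nonamenable one. We use two classical results:

- A free product of two finite groups is residually finite [G].
- A free product of two groups, each of order at least $3$, is C\*-simple [PS].

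The *length* of an element of a free product is the number of syllables in its reduced form.

*Proof.* **Finite groups.** We define finite groups $K_n$, each with an ordered list of $2^n$ generators. Let $K_0=\mathbb Z/3$, with one generator. Given $K_n$, use residual finiteness to choose a finite quotient
$$q_n\colon K_n*K_n\to K_{n+1}$$
that kills no nontrivial element of length at most $n+1$. In particular, $q_n$ is injective on both factors. The generators of $K_{n+1}$ are the images of those of the first factor, followed by the images of those of the second.

**A continuous family of groups.** Let $X$ be the space of $2$-adic integers, and let $F$ be the free group on $(a_i)_{i\in\mathbb Z}$. The *$n$-blocks* of $x\in X$ are the integer intervals $[j,j+2^n)$ with $j\equiv x\pmod{2^n}$. They partition $\mathbb Z$, and each $(n+1)$-block is the union of two $n$-blocks.

Let $P_n(x)$ be the free product of copies of $K_n$, one for each $n$-block. Map $F$ onto $P_n(x)$ by sending the $a_i$ in each block, in order, to the generators of the corresponding copy. Let $N_n(x)$ be the kernel.

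The free product of copies of $q_n$ is a map $P_n(x)\to P_{n+1}(x)$ that respects the generators. Hence $N_n(x)\subset N_{n+1}(x)$. Put $N(x)=\bigcup_nN_n(x)$.

The map $P_n(x)\to P_{n+1}(x)$ kills no nontrivial element of length at most $n+1$. To see this, group together consecutive syllables that belong to the same $(n+1)$-block. Each resulting piece survives under $q_n$, so the image is a nonempty reduced word.

Consequently, a word $w\in F$ with $\ell$ letters lies in $N(x)$ if and only if it lies in $N_\ell(x)$. The latter condition depends only on $x$ modulo $2^\ell$. Therefore
$$\{x\in X:w\in N(x)\}\text{ is clopen for every }w\in F.\tag{2}$$

We identify two kinds of quotient.

- Suppose that $x\notin\mathbb Z$. A given integer is the left endpoint of an $n$-block for only finitely many $n$. So every finite set of integers lies in a single $n$-block for large $n$. Hence $F/N(x)$ is locally finite.

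- Suppose that $x=0$. The intervals $[-2^n,0)$ and $[0,2^n)$ are distinct $n$-blocks for every $n$, and together they exhaust $\mathbb Z$ as $n\to\infty$. So $F/N(0)$ is the increasing union of the groups $K_n*K_n$, with each factor embedded in the corresponding factor at the next stage. Thus $F/N(0)=L_-*L_+$, where both $L_\pm$ contain $\mathbb Z/3$. This group is C\*-simple.

**The groupoid.** Let $\Gamma=F\rtimes\mathbb Z$, where the generator $t$ of $\mathbb Z$ satisfies $ta_it^{-1}=a_{i+1}$. Let $F$ act trivially on $X$, and put $tx=x+1$. By construction,
$$\gamma N(x)\gamma^{-1}=N(\gamma x)\qquad(\gamma\in\Gamma,\ x\in X).$$
So the pairs $[\gamma,x]=(\gamma N(x),x)$ form a groupoid $G$, with
$$s[\gamma,x]=x,\qquad r[\gamma,x]=\gamma x,\qquad[\delta,\gamma x]\,[\gamma,x]=[\delta\gamma,x].$$

Give $G$ the topology generated by the sets $[\gamma,U]=\{[\gamma,x]:x\in U\}$, with $U\subset X$ open. By (2), any two sections $x\mapsto[\gamma,x]$ and $x\mapsto[\delta,x]$ agree on a clopen set. Hence each $[\gamma,X]$ is an open bisection homeomorphic to $X$, and $G$ is a second countable locally compact Hausdorff étale groupoid.

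The action of $\mathbb Z$ on $X$ is free and minimal. So $G$ is minimal, its isotropy is the open set $\bigcup_{w\in F}[w,X]$, and $H_x=F/N(x)$. In particular, $H_0$ is C\*-simple.

**A nontrivial ideal.** Non-simplicity now follows from [CN, Corollary 7.9], but it is easy to check directly. Let $v\in C_c(G)$ be the indicator function of $[a_0,X]$. Then $v\ne1$, because $a_0\notin N(0)$. The finite sums
$$z=\sum_i f_i\,(v-1)\,f_i'\qquad(f_i,f_i'\in C_c(G))$$
are dense in the ideal generated by $v-1$.

Fix such a sum, and fix $x\notin\mathbb Z$. Let $D\subset G_x$ be the finite set of arrows at which some $f_i'$ is nonzero. Since $H_x$ is locally finite, the elements $g^{-1}[a_0,r(g)]\,g$ with $g\in D$ generate a finite subgroup $M$ of $H_x$.

For $g\in D$ we have $[a_0,r(g)]\,gM=gM$. Therefore $\rho_x(v)$ fixes each vector
$$\rho_x(f_i')1_M=\sum_{g\in D}f_i'(g)\,1_{gM}.$$
It follows that $\rho_x(z)1_M=0$, and so $\|1-z\|\ge1$. The nonzero ideal generated by $v-1$ is therefore proper. ∎

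*Remark.* The introduction of the arXiv version of [KKLRU] states that all stabilizers in the Furstenberg boundary of a minimal groupoid are amenable. That statement appears to be incompatible with Theorem 4, and I have not examined its proof. Nothing in this paper depends on [KKLRU].

## References

[AS] R. J. Archbold and J. S. Spielberg, *Topologically free actions and ideals in discrete C\*-dynamical systems*, Proc. Edinburgh Math. Soc. 37 (1994), 119–124.

[B] P. Boldrini, *A characterization of simplicity of reduced groupoid C\*-algebras*, arXiv:2609.21553.

[BCFS] J. Brown, L. O. Clark, C. Farthing and A. Sims, *Simplicity of algebras associated to étale groupoids*, Semigroup Forum 88 (2014), 433–452.

[BNRSW] J. H. Brown, G. Nagy, S. Reznikoff, A. Sims and D. P. Williams, *Cartan subalgebras in C\*-algebras of Hausdorff étale groupoids*, Integral Equations Operator Theory 85 (2016), 109–126; arXiv:1503.03521.

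[ChN] J. Christensen and S. Neshveyev, *Isotropy fibers of ideals in groupoid C\*-algebras*, Adv. Math. 447 (2024); arXiv:2308.10768.

[CN] D. Crytser and G. Nagy, *Simplicity criteria for étale groupoid C\*-algebras*, J. Operator Theory 83 (2020); arXiv:1805.11173.

[E] G. A. Elliott, *Some simple C\*-algebras constructed as crossed products with discrete outer automorphism groups*, Publ. Res. Inst. Math. Sci. 16 (1980), 299–311.

[G] K. W. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. (3) 7 (1957), 29–62.

[HLS] N. Higson, V. Lafforgue and G. Skandalis, *Counterexamples to the Baum–Connes conjecture*, Geom. Funct. Anal. 12 (2002), 330–354.

[KKLRU] M. Kennedy, S.-J. Kim, X. Li, S. Raum and D. Ursu, *The ideal intersection property for essential groupoid C\*-algebras*, arXiv:2107.03980.

[O] N. Ozawa, *Lecture on the Furstenberg boundary and C\*-simplicity*, lecture notes, 2014.

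[PS] W. L. Paschke and N. Salinas, *C\*-algebras associated with free products of groups*, Pacific J. Math. 82 (1979), 211–221.

[S] A. Sims, *Hausdorff étale groupoids and their C\*-algebras*, arXiv:1710.10897.
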